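\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\rme}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary proof of the travelling-wave property\\ of the ASEP conditioned on a low current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the asymmetric simple exclusion process (ASEP) with $N$ particles on a ring, weighted so as to favour a low current. Sch\"utz showed by means of the quantum algebra $U_q[\mathfrak{gl}(2)]$ that, at a special driving strength, a shock-antishock measure with $K$ shocks evolves into a mixture of such measures, with coefficients given by a weighted ASEP of only $K$ particles. We give a one-page proof for all $K$ and $N$ that treats global and local conditioning together. The driving strength on a bond is read as its length, so that the measure becomes the exponential of a sum of arc lengths. The theorem then reduces to three identities for one $2\times2$ matrix.
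\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) \cite{Ligg99} on a ring of $L$ sites consists of particles that hop onto vacant neighbouring sites, clockwise with rate $wq$ and anticlockwise with rate $wq^{-1}$. To see how the process sustains an atypical current, one weights each trajectory by $\rme^{sJ}$, where $J$ is the net number of clockwise jumps. The jumps are counted either on all bonds (global conditioning) or on one bond (local conditioning).

For weak asymmetry, Bodineau and Derrida \cite{Bodi05} found that a sufficiently low current is realized by a travelling density profile. Belitsky and Sch\"utz \cite{Beli13} obtained a microscopic counterpart with one shock. Sch\"utz \cite[Theorems 2 and 3]{Schu15} then treated any number $K$ of shocks, for global and for local conditioning: the shocks move like the particles of a second weighted ASEP, in which the roles of $K$ and the particle number $N$ are interchanged.

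The proof in \cite{Schu15} has three parts. The first is an intertwining relation of Pasquier and Saleur \cite{Pasq90}. It is derived from the $U_q[\mathfrak{gl}(2)]$ symmetry of the process with reflecting boundaries, by computing the error caused by the bond that closes the ring and following this error through the powers of a creation operator. The second part identifies the shock measures with the columns of these powers, by an argument from \cite{Beli15}. The third is a sequence of similarity transformations and a reflection. Pinet and Saint-Aubin \cite{Pine22}, extending \cite{Degu01,Mori13}, have since shown that the divided powers are morphisms of modules over the affine Temperley--Lieb algebra, so that the intertwining relation holds bond by bond. Their result can replace the first part, after which the other two are still needed.

Here we prove the theorems of \cite{Schu15} from the definitions, with none of these three parts. We give each bond a length proportional to its driving strength. The weight of a configuration then depends only on the total length of the clockwise arcs from the shocks to the other particles. This description does not refer to an origin on the ring, so the closing bond needs no separate treatment. It remains to see how the total length changes when two neighbouring sites exchange their contents, and the calculation is the same for all $K$, $N$ and $L$.

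Several ingredients have precedents. On $\mathbb{Z}$, Borodin, Corwin and Sasamoto \cite{Boro14} verified the self-duality of \cite{Schu97} without the quantum algebra. Also on $\mathbb{Z}$, Borodin and Bufetov \cite{Boro24} related ASEPs with different particle numbers by colouring the particles and examining one exchange at a time. Long-range pair energies on a ring that change by a constant under each type of exchange are familiar from the ABC model \cite{Evan98}. Adding a lattice gradient to the hopping matrices is a standard device, see e.g.\ \cite{Schu22}. The contribution of this note is the arc-length form of the measures and the short derivation that it permits.

\section{Definitions and notation}

\subsection{State space and configurations}

Let $\Lambda=\{1,\dots,L\}$ with $L\ge2$, and identify site $L+1$ with site $1$. Bond $k$ leads clockwise from site $k$ to site $k+1$. We identify a configuration $\eta$ with its set of occupied sites and write $\eta(k)\in\{0,1\}$ for its occupation numbers. The configurations with $N$ particles form the set $\Omega_N$. A measure $\mu$ is represented by the column vector $\ket{\mu}=\sum_\eta\mu(\eta)\ket{\eta}$, where the $\ket{\eta}$ are the canonical basis vectors and the $\bra{\eta}$ their transposes. We set $\hat n_k\ket{\eta}=\eta(k)\ket{\eta}$.

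The state of bond $k$ is the pair $\eta(k)\eta(k+1)$. For a $2\times2$ matrix $m$, let $m_k$ be the operator that acts as $m$ on the states $10,01$ of bond $k$, in this order, and leaves the other sites unchanged. Its rows and columns for the bond states $00$ and $11$ are zero. Such an operator conserves the particle number.

\subsection{Definition of the conditioned ASEP}

Fix $q,w>0$. Suppose that a jump across bond $k$ carries the weight $u_k$ if it is clockwise and $u_k^{-1}$ otherwise. Measures then evolve by $\rme^{-Ht}$, with the weighted generator
\begin{equation}\label{h}
H=w\sum_{k=1}^L h_k(u_k),\qquad
h(u)=\begin{pmatrix} q&-(qu)^{-1}\\ -qu&q^{-1}\end{pmatrix}.
\end{equation}
The number $\ln u_k$ is the driving strength on bond $k$.

Now fix \emph{bond lengths} $\ell_1,\dots,\ell_L\ge0$ with $\ell_1+\dots+\ell_L=1$. For $K,N\in\{0,\dots,L\}$ define
\begin{equation}\label{HKN}
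H^K_N:=w\sum_{k=1}^L h_k\bigl(q^{-2K\ell_k}\bigr)\quad\text{restricted to }\Omega_N .
\end{equation}
Thus the upper index sets the driving strength and the lower index is the particle number. The two cases of interest are
\begin{align}
\text{global conditioning:}&\quad \ell_1=\dots=\ell_L=1/L, \label{global}\\
\text{local conditioning:}&\quad \ell_1=\dots=\ell_{L-1}=0,\quad \ell_L=1. \label{local}
\end{align}
In the first case every bond has driving strength $-(2K/L)\ln q$. In the second only the bond $(L,1)$ is driven, with strength $-2K\ln q$. These are the generators called $H^K_N$ and $\bar H^K_N$ in \cite{Schu15}.

\subsection{Shock/antishock measures}

Place site $a$ at the position $p_a=\ell_1+\dots+\ell_{a-1}$, and fix a fugacity $z>0$. For $K\le N$ and a set of shock positions $\bfx\in\Omega_K$, define the unnormalized shock-antishock measure on $\Omega_N$ by
\begin{equation}\label{SAM}
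\mu^N_{\bfx}(\eta):=z^{N-K}\,\mathbf{1}\{\bfx\subseteq\eta\}
\prod_{a\in\bfx}\prod_{b\in\eta}q^{\sgn(b-a)-2(p_b-p_a)},
\end{equation}
where $\sgn(0)=0$.

This agrees with \cite{Schu15}, including the normalization. There the measures for local and for global conditioning are, respectively, the $N$-particle parts of the product measures
\[
\ket{\bar\mu_{\bfx}}=\prod_{a\in\bfx}\Bigl[z^{-1}q^{\sum_{b>a}\hat n_b-\sum_{b<a}\hat n_b}\,\hat n_a\Bigr]\ket{z},
\qquad
\ket{\mu_{\bfx}}=\prod_{a\in\bfx}q^{\frac2L\sum_b(a-b)\hat n_b}\,\ket{\bar\mu_{\bfx}},
\]
with $\ket{z}=\sum_\eta z^{|\eta|}\ket{\eta}$.\footnote{The two expressions for $\ket{\mu_{\bfx}}$ in \cite{Schu15} differ by the constant $z^{-K}$, which has no effect on the theorem.} Their components are given by \eqref{SAM}, because $p_b-p_a=0$ in case \eqref{local} and $p_b-p_a=(b-a)/L$ in case \eqref{global}.

\section{Results}

Let $0\le K\le N\le L$, and let the bond lengths be arbitrary. We collect the measures \eqref{SAM} as the columns of the matrix
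\[
M:=\sum_{\bfx\in\Omega_K}\ket{\mu^N_{\bfx}}\bra{\bfx}.
\]

\begin{proposition}\label{prop}
The weighted generators satisfy $H^K_N\,M=M\,H^N_K$.
\end{proposition}

\begin{remark}
This is a form of the relation of \cite{Pasq90}, since for local conditioning $M$ is proportional to a divided power of a creation operator of $U_q[\mathfrak{gl}(2)]$ \cite{Schu15}. We make no use of that fact.
\end{remark}

The travelling-wave property is the integrated form of the proposition.

\begin{theorem}[Sch\"utz \cite{Schu15}]\label{theo}
For all $\bfx\in\Omega_K$ and $t\ge0$,
\begin{equation}\label{wave}
\rme^{-H^K_Nt}\ket{\mu^N_{\bfx}}=\sum_{\bfy\in\Omega_K}P^N(\bfy,t|\bfx,0)\,\ket{\mu^N_{\bfy}},
\qquad
P^N(\bfy,t|\bfx,0):=\bra{\bfy}\rme^{-H^N_Kt}\ket{\bfx}.
\end{equation}
\end{theorem}

\begin{remark}
The choice \eqref{global} gives Theorem 2 of \cite{Schu15}, and the choice \eqref{local} gives Theorem 3. Other bond lengths are related to these by diagonal similarity transformations. We allow them so that one calculation proves both theorems.
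\end{remark}

\begin{remark}
The coefficients $P^N$ are non-negative, because the off-diagonal entries of $-H^N_K$ are. Dividing \eqref{wave} by its total mass therefore expresses the conditioned distribution at time $t$ as a convex combination of normalized shock-antishock measures.
\end{remark}

The same calculation also gives the remaining theorem of \cite{Schu15}, its Theorem 1, which concerns reflecting boundaries.

\begin{corollary}[Sch\"utz \cite{Schu97}]\label{cor}
The ASEP with generator $\tilde H=w\sum_{k=1}^{L-1}h_k(1)$ is self-dual, $D\tilde H=\tilde H^TD$, with the duality function
\[
\bra{\bfx}D\ket{\eta}=\prod_{a\in\bfx}q^{-2a+\sum_{b<a}\eta(b)-\sum_{b>a}\eta(b)}\,\eta(a).
\]
\end{corollary}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}

\emph{Step 1: Reduction to one bond.}
Interchange the diagonal entries of $h(u)$ to obtain
\[
g(u):=\begin{pmatrix} q^{-1}&-(qu)^{-1}\\ -qu&q\end{pmatrix}.
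\]
The differences $h_k(u)-g_k(u)=(q-q^{-1})(\hat n_k-\hat n_{k+1})$ sum to zero around the ring, so we may replace $h$ by $g$ in \eqref{HKN}. It therefore suffices to show, for each bond $k$, that
\begin{equation}\label{bond}
g_k(u)\,M=M\,g_k(v),\qquad\text{where } u=q^{-2K\ell_k},\quad v=q^{-2N\ell_k}.
\end{equation}

\medskip\noindent
\emph{Step 2: Arc lengths.}
For $a\ne b$ let $d(a,b)$ be the length of the clockwise arc from $a$ to $b$. It equals $p_b-p_a$ if $a<b$, and $1+p_b-p_a$ if $a>b$. In both cases the exponent of $q$ in \eqref{SAM} is $1-2d(a,b)$. That exponent is antisymmetric in $a$ and $b$, so the factors with $b\in\bfx$ cancel. Hence
\begin{equation}\label{arcs}
M=(zq^K)^{N-K}\sum_{\bfx\subseteq\eta}q^{-2E(\bfx,\eta)}\ket{\eta}\bra{\bfx},
\qquad
E(\bfx,\eta):=\sum_{a\in\bfx}\ \sum_{b\in\eta\setminus\bfx}d(a,b),
\end{equation}
where $\bfx$ runs over $\Omega_K$ and $\eta$ over $\Omega_N$.

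Record $(\bfx,\eta)$ as a word on the ring, with the letter $A$ on $\bfx$, the letter $B$ on $\eta\setminus\bfx$, and $0$ elsewhere. Then $E$ is the total length of the arcs that lead from an $A$ to a $B$. Exchanging the letters at the sites $k,k+1$ has the following effect:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{exchange}&\text{change of }E&\text{factor gained by }q^{-2E}\\ \hline
B0\to0B& K\ell_k& u\\
A0\to0A& -(N-K)\ell_k& u/v\\
AB\to BA& 1-N\ell_k& (q^2v)^{-1}
\end{array}
\end{equation}
In the first line, the $K$ arcs that end at the moving $B$ grow by $\ell_k$. In the second, the $N-K$ arcs that start at the moving $A$ shrink by $\ell_k$. In the third, the arc between the two moving letters changes from $\ell_k$ to $1-\ell_k$, and the other $(N-K-1)+(K-1)=N-2$ arcs attached to them shrink by $\ell_k$.

\medskip\noindent
\emph{Step 3: Pairing.}
A term of \eqref{arcs} with equal letters at $k,k+1$ contributes zero to both sides of \eqref{bond}, because bond $k$ is then in state $00$ or $11$ in each of $\eta$ and $\bfx$. Pair every other term with the one obtained by exchanging the two letters. Paired terms agree on all other sites, on which $g_k$ does not act, so we display only the sites $k,k+1$. By \eqref{table}, the sum of a pair is a multiple of one of
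\begin{align*}
T_1&=\bigl(\ket{10}+u\ket{01}\bigr)\bra{00},\\
T_2&=\ket{10}\bra{10}+(u/v)\ket{01}\bra{01},\\
T_3&=\ket{11}\bigl(\bra{10}+(q^2v)^{-1}\bra{01}\bigr).
\end{align*}
Multiplying out gives the three identities
\[
g(u)\begin{pmatrix}1\\u\end{pmatrix}=0,\qquad
g(u)\begin{pmatrix}1&0\\0&u/v\end{pmatrix}=\begin{pmatrix}1&0\\0&u/v\end{pmatrix}g(v),\qquad
\bigl(1,\ (q^2v)^{-1}\bigr)\,g(v)=0 .
\]
Since $\bra{00}g_k(v)=0$ and $g_k(u)\ket{11}=0$, they say that $g_k(u)\,T_i=T_i\,g_k(v)$ for $i=1,2,3$. Summing over the pairs proves \eqref{bond}. \qed

\subsection{Proof of Theorem \ref{theo}}

Proposition \ref{prop} gives $(H^K_N)^nM=M(H^N_K)^n$ for all $n\ge0$, and hence $\rme^{-H^K_Nt}M=M\rme^{-H^N_Kt}$. Column $\bfx$ of this identity is \eqref{wave}. \qed

\subsection{Proof of Corollary \ref{cor}}

The matrix $\tilde H$ conserves the particle number, so we may fix $|\bfx|=K$ and $|\eta|=N$. We may also assume $K\le N$, since otherwise this block of $D$ is zero. Let $\hat\pi$ be the diagonal matrix with entries $\prod_{a\in\bfx}q^{2a}$. The matrix $h(1)\operatorname{diag}(1,q^2)$ is symmetric, so $\tilde H\hat\pi=\hat\pi\tilde H^T$.

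Take $z=1$ and the bond lengths \eqref{local}. For $k<L$, equation \eqref{bond} then holds with $u=v=1$. Replace $q$ by $q^{-1}$ in it and transpose. This turns $g(1)$ into $h(1)$ and $M$ into $\hat\pi D$. Summing over $k<L$ yields $\hat\pi D\tilde H=\tilde H\hat\pi D=\hat\pi\tilde H^TD$, and we cancel $\hat\pi$. \qed

\end{document}
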